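# Optimal noisy intermediate scale quantum simulation of time dependent Hamiltonians from one round of measurements

Claude

*Autonomous unpublished manuscript*

**Abstract.** The quantum assisted simulator predicts driven quantum dynamics from a single round of Pauli measurements on the initial state. It can need exponentially many overlaps in the number of Hamiltonian terms, it inverts a noisy matrix, and it has no error bound. We give a simulator for local observables that uses the same circuits and has none of these problems. It applies whenever each term anticommutes with a bounded number of others, for any geometry and any Pauli weight. One data set, of size independent of the number of qubits, gives accuracy $\varepsilon$ for all bounded drives up to time $T$. We also prove matching lower bounds. The optimal number of copies of the initial state is $e^{\Theta(T)}/\varepsilon^2$ in one dimension, $\exp\Theta(T^D+T^{D-1}\ln\frac1\varepsilon)$ in dimension $D>1$, and $(1/\varepsilon)^{e^{\Theta(T)}}$ on trees. The lower bounds allow adaptive measurements, circuits of any depth, and joint measurements on several copies.

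---

Noisy intermediate-scale quantum (NISQ) devices can prepare entangled states, but can evolve them only briefly. One response is to measure the initial state once and leave the evolution to a classical computer. The quantum assisted simulator (QAS) works in this way [1]. Lau, Bharti, Haug and Kwek extended it to time-dependent Hamiltonians [2], where it is especially attractive because the same measurements serve every drive and every time step.

Ref. [2] names two obstacles. The Ansatz is expected to grow exponentially with the number of non-commuting terms. The evolution also requires the pseudo-inverse of a measured matrix, which broke down under shot noise at five qubits.

In this work, we remove both obstacles for local observables and determine the optimal cost of the task. We replace the global Ansatz by a signed sum of small clusters, each of which evolves its measured overlaps without any inversion. The cost is set by the number of terms in a light cone. We then show that no other way of measuring first can improve this scaling on lattices or trees.

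***Background of QAS—*** Consider $n$ qubits with Hamiltonian
$$
H(t)=\sum_{j=0}^{r}f_j(t)P_j,\qquad |f_j(t)|\le1,\qquad 0\le t\le T. \tag{1}
$$
The $P_j$ are Pauli strings of any weight. The drives $f_j$ are piecewise continuous, with no limit on their frequency. The observable is $O=P_0$, and $f_0$ may vanish. Sums of strings are treated by linearity. We want $\operatorname{tr}[\rho\,O(t)]$, where $O(t)=U(t)^\dagger OU(t)$ and the state $\rho$ is arbitrary and unknown.

For a pure input $|\psi\rangle$, QAS uses the Ansatz $\sum_i\alpha_i(t)|\chi_i\rangle$, where each $|\chi_i\rangle$ is a product of strings $P_j$ applied to $|\psi\rangle$. It measures $\mathcal E_{ij}=\langle\chi_i|\chi_j\rangle$ and the matrix elements $\mathcal D_{ij}$ of the Hamiltonian, and solves $\mathcal E\dot\alpha=-i\mathcal D(t)\alpha$. All of these quantities are built from Pauli expectation values $y_P=\operatorname{tr}(\rho P)$, which we call *overlaps*. Measuring one needs only single-qubit rotations and readout.

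More generally, a *measure-first protocol* knows the strings, $T$ and $\varepsilon$, but not the drive. It measures copies of $\rho$ and keeps a classical record. It is then given a drive and must output $\operatorname{tr}[\rho\,O(T)]$ to within $\varepsilon$, with probability at least $2/3$.

***Comparison with existing approaches—*** Table I lists the closest results. Faehrmann et al. bound the error of simulation by Pauli measurements through a Taylor series [3]. Their cost is exponential in $T$ times the total interaction strength, which is extensive on a lattice. Lieb–Robinson bounds [4,5] combined with classical shadows [6] remove this size dependence, at a cost that is quasipolynomial in $1/\varepsilon$ for $D>1$. Wild and Alhambra obtain a polynomial cost for static Hamiltonians of bounded degree [7].

The strongest result we know is that of McDonough, Yin, Lucas and Zhang [8]. It treats driven Hamiltonians on cubic lattices, including quasi-local ones, given the marginals of $\rho$. They expect it to extend to other $D$-dimensional graphs, and they give a protocol that they expect to saturate it.

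| Method | Dynamics | Cost for one local observable |
|---|---|---|
| QAS [2] | driven | up to $2^{O(r)}$, no error bound |
| Taylor series [3] | static | $e^{O(rT)}/\varepsilon^2$ |
| Light cone [4–6] | driven, lattice | $\exp O((T+\ln\frac1\varepsilon)^D)$ |
| Cluster expansion [7] | static, bounded degree | $(1/\varepsilon)^{e^{O(T)}}$ |
| Volume tails [8] | driven, unitary, cubic lattice | $\exp O(T^D+T^{D-1}\ln\frac1\varepsilon)$ |
| This work | driven, unitary or open, any bounded-degree graph | $\exp O\big(V(O(T))\,(1+\frac1T\ln\frac1\varepsilon)\big)$, with lower bounds |

*Table I. Costs for $T\ge1$. Here $V(b)$ is the largest number of terms in a ball of radius $b$. The costs for Refs. [7,8] are classical costs, given access to the initial state's marginals.*

On cubic lattices with $D>1$ our upper bound has the same exponent as Ref. [8], and we prove that this exponent is optimal for our task. Our upper bound goes further by covering every bounded-degree graph, strings of unbounded weight, and open systems. It also reaches the shot-noise scaling $1/\varepsilon^2$ in one dimension, and at short times on every graph.

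Other guarantees address different settings. Noise analyses of subspace methods concern eigenvalues [9]. Recent bounds for Pauli propagation assume damping and average over inputs or Hamiltonians [10]. A separation between measure-first and fully quantum protocols is known for a constructed learning task [11].

We use several earlier ideas. Lemma 1 is a variant of the nested-commutator bound of Ref. [8], set on the commutativity graph of Ref. [12]. Signed sums over clusters appear in linked-cluster expansions [13], and closed equations for expectation values appear in Lie-algebraic simulation [14]. Hierarchical trees for operator growth go back to Bouch [15]. Our lower bound uses the hypothesis-testing method of Ref. [16].

***Approach for time-dependent dynamics—*** Form a graph on $\{0,\dots,r\}$ by joining two strings when they anticommute. Suppose its degree is at most $d-1$. Let $B(j,b)$ be the ball of radius $b$ about $j$, and put $V(b)=\max_j|B(j,b)|\le d^{\,b}$. Fix an integer $\ell\ge1$ and define
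$$
V=V(2\ell),\qquad \tau=2e^2d^3T,\qquad x=(\tau/\ell)^\ell. \tag{2}
$$

We generate clusters by a branching search. It starts with the region $R=B(0,\ell-1)$ and an empty set $F$ of discarded terms. As long as some vertex outside $R\cup F$ is adjacent to $R$, take the first such vertex $j$ and branch in two ways:

- *Discard* $j$, by adding it to $F$.
- *Mark* $j$, and add $B(j,2\ell-1)\setminus F$ to $R$.

Each finished branch is a *cluster* $C$, with a region $R_C$ and marks $j_1,\dots,j_m$. We call $m$ its order. The clusters do not depend on the drive.

For $z\in\{0,1\}^m$, let $O^{C,z}(t)$ be the observable evolved under the terms of $R_C$ alone, with $f_{j_i}$ replaced by $z_if_{j_i}$. Define
$$
A_C(t)=\sum_{z\in\{0,1\}^m}(-1)^{m-|z|}\,O^{C,z}(t). \tag{3}
$$

**Proposition 1.** *For every drive and every $t\le T$, we have $O(t)=\sum_CA_C(t)$. There are at most $(eV)^m$ clusters of order $m$, each with $|R_C|\le(m+1)V$, and*
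$$
\sum_{C\text{ of order }m}\|A_C(t)\|\le x^m. \tag{4}
$$

The proof is in Appendix A. Let $\mathcal P_C$ be the set of Pauli strings proportional to products of the $P_k$ with $k\in R_C$. It has at most $2^{|R_C|}$ elements. For $k\in R_C$ and $P\in\mathcal P_C$, the operator $i[P_k,P]$ is zero or $\pm2$ times another element of $\mathcal P_C$. The overlaps of a cluster therefore obey the closed equation
$$
\dot y_P=\sum_{k\in R_C}z_kf_k(t)\,y_{i[P_k,P]}, \tag{5}
$$
where $y$ is extended linearly and $z_k=1$ for unmarked terms. The generator of Eq. (5) is known exactly and is real antisymmetric. The measured data enter only as the initial condition.

The algorithm, for a cutoff $s$, is as follows.

1. List the clusters of order $m<s$.
2. Measure the overlaps $y_P$ for $P\in\mathcal P_C$. This completes the quantum part.
3. Given a drive, integrate Eq. (5) for each $C$ and $z$.
4. Output $\sum_C\sum_z(-1)^{m-|z|}\,y^{C,z}_{P_0}(t)$.

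**Theorem 1.** *Let $0<\varepsilon,\delta\le1/2$, and set*
$$
\ell=\lceil e\tau\rceil,\qquad s=\Big\lceil\frac{\ln(4/\varepsilon)}{\ell}\Big\rceil,\qquad W=s\,V(2\ell). \tag{6}
$$

*(a) The algorithm uses at most $6^W$ overlaps. If each has error at most $2^{-W/2}\varepsilon/4$, from any source, then the output has error at most $\varepsilon$ for all drives and all $t\le T$ simultaneously.*

*(b) This accuracy is reached with probability $1-\delta$ using $N=e^{O(W)}\varepsilon^{-2}\ln(1/\delta)$ copies of $\rho$.*

*(c) Suppose that $V(b)=O(b)$, or that $T$ is below a positive constant depending only on $d$. With a different choice of $\ell$ and an uneven allocation of shots, the same guarantee needs only $N=e^{O(1+T)}\varepsilon^{-2}\ln(1/\delta)$ copies.*

None of these bounds contains $n$, $r$, a condition number or a driving frequency. Appendix B gives the proof and bounds the classical cost. Appendix C extends the theorem to local Lindblad equations.

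***Optimality—*** Let $\Lambda$ be an infinite graph of one of two kinds. Either it has dimension $D\ge1$, meaning that every ball of radius $b$ has between $c_1(b+1)^D$ and $c_2(b+1)^D$ vertices, or it is a regular tree of degree at least three. The first kind includes the cubic, honeycomb and heavy-hexagon lattices.

Place qubits on a sufficiently large ball about a vertex $o$. Take the terms $X_u,Y_u,Z_u$ on each site and $Z_uX_v$ for each ordered pair of neighbours, and let $O=X_o$. Define
$$
W_*=\begin{cases}T,&D=1,\\ T^D+T^{D-1}\ln(1/\varepsilon),&D>1,\\ 2^T\ln(1/\varepsilon),&\text{tree.}\end{cases} \tag{7}
$$

**Theorem 2.** *Let $T\ge4\pi$ and $\varepsilon\le1/36$. There is a constant $c>0$, depending only on $\Lambda$, for which the following hold.*

*(a) A measure-first protocol that makes arbitrary, adaptively chosen joint measurements on blocks of $k$ copies needs at least $5^{-k-1}e^{cW_*}$ blocks. For $D=1$ it needs at least $5^{-k}e^{cT}/(162\,\varepsilon^2)$ blocks.*

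*(b) There is one fixed drive for which any deterministic method that accesses $\rho$ only through overlaps needs at least $e^{cW_*}$ of them to reach accuracy $\varepsilon$. This holds even if the overlaps are exact and chosen adaptively. For the same drive, every operator within $\varepsilon$ of $O(T)$ contains at least $e^{cW_*}$ Pauli strings.*

The proof, in Appendices D and E, has two steps. We first construct drives that give $O(T)$ a component of size at least $6\varepsilon$ along any chosen product observable on $\Omega(W_*)$ qubits. We then show that a classical record of all such observables needs exponentially many copies.

In these models, anticommuting terms share a site. Hence $V(b)=O(b^D)$ in dimension $D$, and $V(b)=e^{O(b)}$ on the tree. Theorems 1 and 2 then give the optimal number of copies:
$$
N=\begin{cases}e^{\Theta(T)}/\varepsilon^2,&D=1,\\ \exp\Theta\big(T^D+T^{D-1}\ln\frac1\varepsilon\big),&D>1,\\ (1/\varepsilon)^{e^{\Theta(T)}},&\text{tree.}\end{cases} \tag{8}
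$$
Single-qubit measurements attain these rates. Joint measurements on up to $cW_*/4$ copies, such as Bell sampling, can change only the constants in the exponents. Part (b) applies to every choice of Ansatz built from Pauli strings, including that of Ref. [2].

***Examples—*** Ref. [2] studies Hamiltonians made of a few random strings on up to $10000$ qubits. Taking $\ell>r$ leaves one cluster, with at most $2^{r+1}$ overlaps. Equation (5) is then exact and its propagator is orthogonal. The error at every time is at most the Euclidean norm of the errors in the overlaps, so the instability is absent.

Ref. [2] also computes $\langle X_1\rangle$ for an 11-qubit Ising chain driven by $X_5Y_6X_7$, representing the whole state with up to $1956$ Ansatz states. In our graph, the component of $X_1$ is $\{X_1,Z_1Z_2\}$. Two overlaps suffice:
$$
\langle X_1(t)\rangle=\cos(2t)\,\langle X_1\rangle-\sin(2t)\,\langle Y_1Z_2\rangle .
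$$

If transverse drives act on every site of the chain, the $K$-moment Ansatz grows exponentially with the length as $K$ increases. Theorem 1(c) needs $e^{O(1+T)}/\varepsilon^2$ shots for any length.

Finally, consider the driven Fermi–Hubbard model on a square lattice. The Jordan–Wigner transformation produces long Pauli strings. However, even Majorana monomials on disjoint modes commute, so $V(b)=O(b^2)$. Local densities and currents can therefore be predicted from $\exp O(T^2+T\ln\frac1\varepsilon)$ shots for $T\ge1$, with no entangling gate after state preparation.

***Discussion and Conclusion—*** We have given a quantum assisted simulator for time-dependent Hamiltonians whose error is controlled for all drives at once and whose cost does not grow with system size. Its scaling is optimal on lattices and trees.

The results show a qualitative dependence on dimension. In one dimension, the shot-noise scaling $1/\varepsilon^2$ holds at all times. In higher dimensions it holds at short times, but at long times the exponent of $1/\varepsilon$ must grow as $T^{D-1}$.

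There are several limitations. Firstly, we predict observables and not the full state, and we require bounded degree. Some such condition is necessary: on a star graph, one layer of the pulses of Appendix D reaches all $n$ qubits in constant time, and Lemma 3 then forces $e^{\Omega(n)}$ copies. Secondly, the constants in Eq. (2) are not optimized, and we report no numerical or hardware tests. Thirdly, the lower bounds are worst-case statements about driven systems. Whether a static Hamiltonian can be equally hard remains open.

## Appendix A: Detailed description of the cluster expansion

Fix the final time $t$. For $0\le t'\le t$, put $\mathcal L_j(t')=if_j(t-t')[P_j,\cdot\,]$. Attach a switch $z_j\in\{0,1\}$ to each term, and let
$$
\frac{dA}{dt'}=\sum_jz_j\mathcal L_j(t')A,\qquad A(0)=O. \tag{A1}
$$
With all switches on, $A(t)=O(t)$. Write $\nabla_jA=A|_{z_j=1}-A|_{z_j=0}$.

Let $\mathcal Q_j(A)=(A-P_jAP_j)/2$ be the projection onto strings that anticommute with $P_j$. We use three properties.

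- **(P1)** $\|\mathcal L_j\|\le2$, and any subset of the $\mathcal L_j$ generates contractions in the operator norm.
- **(P2)** $\mathcal L_j=\mathcal L_j\mathcal Q_j$ and $\|\mathcal Q_j\|\le1$.
- **(P3)** If $\operatorname{dist}(j,k)\ge2$, then $\mathcal Q_j$ commutes with $\mathcal L_k$ and $\mathcal Q_k$. If $\operatorname{dist}(j,0)\ge2$, then $\mathcal Q_jO=0$.

**Lemma 1.** *Let $j_1,\dots,j_m$ be at distance at least $2\ell$ from one another and at least $\ell$ from $0$. For any setting of the other switches,*
$$
\|\nabla_{j_1}\cdots\nabla_{j_m}A(t)\|\le\Big[\frac{(2dt)^\ell}{\ell!}\Big]^m .
$$

*Proof.* We prove a more general bound. Give each index $i$ a counter $h_i\in\{0,\dots,\ell\}$, with the following meaning.

- If $h_i=\ell$, we apply $\nabla_{j_i}$. Call the set of these indices $I$.
- If $0<h_i<\ell$, we apply a *probe* $\mathcal Q_{p_i}$, where $\operatorname{dist}(p_i,j_i)\le\ell-1-h_i$.
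- If $h_i=0$, we apply nothing.

All switches that are not differenced have arbitrary fixed values. Let $\mathcal Q$ be the product of the probes, and put $G=\mathcal Q\nabla_IA$. We claim that
$$
\|G(t')\|\le\prod_i\varphi_{h_i}(t'),\qquad\varphi_h(t')=\frac{(2dt')^h}{h!}. \tag{A2}
$$
The lemma is the case in which every $h_i=\ell$.

We use induction on $\sum_ih_i$. If the sum is zero, the claim follows from (P1). Otherwise $G(0)=0$. Indeed, $A(0)$ does not depend on the switches, and every probe is at distance at least $2$ from $0$.

Let $\mathcal L^+$ be the generator with the switches in $I$ turned on. The generator in Eq. (A1) equals $\mathcal L^+-\sum_{i\in I}(1-z_{j_i})\mathcal L_{j_i}$. Taking differences gives
$$
\frac{d}{dt'}\nabla_IA=\mathcal L^+\nabla_IA+\sum_{i\in I}\mathcal L_{j_i}\nabla_{I\setminus i}A\big|_{z_{j_i}=0}.
$$
Let $\mathcal L'$ consist of the terms of $\mathcal L^+$ at distance at least $2$ from all probes. Any other term of $\mathcal L^+$ lies in some $B(p_i,1)$. By the separation of the $j_i$, it commutes with every other probe. Each $\mathcal L_{j_i}$ with $i\in I$ commutes with all probes. Writing $\mathcal Q^{(i)}$ for $\mathcal Q$ without its $i$th factor, we obtain
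$$
\frac{dG}{dt'}=\mathcal L'G+\sum_{\text{probes }i}\ \sum_{k\in B(p_i,1)}z_k\,\mathcal Q_{p_i}\mathcal L_k\big[\mathcal Q_k\mathcal Q^{(i)}\nabla_IA\big]+\sum_{i\in I}\mathcal L_{j_i}\big[\mathcal Q_{j_i}\mathcal Q\nabla_{I\setminus i}A|_{z_{j_i}=0}\big].
$$
Each bracket has the same form as $G$, with $h_i$ lowered by one. When $h_i$ drops to zero, we omit the new projection, as (P2) allows.

For each $i$ there are at most $d$ brackets, and each is acted on by a map of norm at most $2$. Duhamel's formula, (P1) and the induction hypothesis give
$$
\|G(t')\|\le\int_0^{t'}\sum_{i:\,h_i>0}2d\,\varphi_{h_i-1}\prod_{i'\ne i}\varphi_{h_{i'}}\,dt''=\prod_i\varphi_{h_i}(t'),
$$
because $\varphi_h'=2d\,\varphi_{h-1}$. ∎

*Proof of Proposition 1.* To each node of the search, assign the operator $\nabla_{j_1}\cdots\nabla_{j_m}A(t)$. Here $j_1,\dots,j_m$ are the marks so far, the switches in $F$ are off, and all other switches are on. The root is assigned $O(t)$. The identity
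$$
A|_{z_j=1}=A|_{z_j=0}+\nabla_jA
$$
shows that each node is the sum of its two children. The search is finite, so $O(t)$ is the sum over the leaves.

At a leaf, every term $k\notin R\cup F$ is at distance at least $2$ from $R$. By (P3), $\mathcal Q_k$ annihilates the operator evolved under the terms of $R$ alone. By (P2), so does $\mathcal L_k$. These terms can therefore be removed, and the leaf equals $A_C(t)$.

After $m$ marks, $R$ and all vertices examined so far lie in
$$
B(0,\ell)\cup B(j_1,2\ell)\cup\dots\cup B(j_m,2\ell).
$$
This gives $|R_C|\le(m+1)V$. No vertex is examined twice, so the $m$th mark occurs within the first $mV$ decisions. A leaf is determined by the positions of its marks in the sequence of decisions. There are thus at most $\binom{mV}{m}\le(eV)^m$ leaves of order $m$.

A new mark lies outside $R\cup F$. This set contains $B(0,\ell-1)$ and the ball $B(j_i,2\ell-1)$ of every earlier mark, so Lemma 1 applies. Finally,
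$$
eV\,\frac{(2dT)^\ell}{\ell!}\le e\,d^{2\ell}\Big(\frac{2edT}{\ell}\Big)^\ell\le x,
$$
which proves Eq. (4). ∎

## Appendix B: Scaling analysis

Expand $A_C(t)=\sum_{P\in\mathcal P_C}a_PP$. By linearity, the contribution of $C$ to the output is $\sum_Pa_P\hat y_P$, where the $\hat y_P$ are the measured overlaps. Since $\sum_Pa_P^2\le\|A_C\|^2$, a cluster of order $m$ has
$$
\sum_P|a_P|\le2^{(m+1)V/2}\|A_C\|.
$$
Suppose the overlaps used at order $m$ have error at most $\eta_m$. By Eq. (4), their total effect on the output is at most
$$
2^{(m+1)V/2}\,x^m\,\eta_m, \tag{B1}
$$
for every drive and every $t\le T$. Since $eV\le e^V$, the number of overlaps at order $m$ is
$$
M_m\le2^V(2e)^{mV}. \tag{B2}
$$

*Proof of Theorem 1(a).* The choice of $\ell$ gives $x\le e^{-\ell}\le1/e$. The omitted clusters contribute at most $\sum_{m\ge s}x^m\le2e^{-\ell s}\le\varepsilon/2$. With $\eta_m=\eta=2^{-W/2}\varepsilon/4$, the sum of Eq. (B1) over $m<s$ is at most $2\cdot2^{W/2}\eta=\varepsilon/2$. The sum of Eq. (B2) over $m<s$ is at most $(2e)^W\le6^W$. ∎

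*Proof of Theorem 1(b).* By Hoeffding's inequality, $\lceil2\eta^{-2}\ln(2\cdot6^W/\delta)\rceil$ shots per overlap make all overlaps accurate to $\eta$ with probability $1-\delta$. This event does not involve the drive. The total is
$$
N\le33\cdot12^W\varepsilon^{-2}\ln(2\cdot6^W/\delta).\qquad∎
$$

*Proof of Theorem 1(c).* Suppose that $\ell$ satisfies
$$
8x^2(4e)^V\le1. \tag{B3}
$$
Estimate the overlaps of order $m$ to accuracy
$$
\eta_m=\frac\varepsilon2\,2^{-(m+1)V/2}(2x)^{-m},
$$
with total failure probability $2^{-m-1}\delta$ at that order. The $\eta_m$ increase geometrically. Once $\eta_m\ge1$, the estimate zero is accurate enough, so these clusters are dropped.

The sum of Eq. (B1) over all orders is at most $\varepsilon$. The number of shots is at most
$$
\sum_m\frac{4M_m}{\eta_m^2}\ln\frac{2^{m+2}M_m}{\delta}\le\frac{16\cdot4^V}{\varepsilon^2}\sum_m\big[4x^2(4e)^V\big]^m\ln\frac{2^{m+2}M_m}{\delta}=O\Big(\frac{4^V\,(V+\ln\frac1\delta)}{\varepsilon^2}\Big).
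$$

It remains to satisfy Eq. (B3). If $V(b)\le\kappa b$ for $b\ge1$, take $\ell=\lceil3(4e)^\kappa\tau\rceil$. Then $8x^2(4e)^V\le8\cdot9^{-\ell}<1$ and $V=O(1+T)$. On a general graph, take $\ell=1$. Then $V\le d^2$, and Eq. (B3) holds whenever $8\tau^2(4e)^{d^2}\le1$. ∎

For the parameters of Eq. (6), the classical step solves $e^{O(W)}$ equations of dimension at most $2^W$. Replacing each drive by its average over a time step $h$ changes the propagator of that step by $O(W^2h^2)$. Given these averages, $e^{O(W)}\operatorname{poly}(T/\varepsilon)$ arithmetic operations suffice. Listing the strings beforehand takes $e^{O(W)}\operatorname{poly}(n,r)$ time.

If all strings have bounded weight, each overlap has weight $O(W)$. Random single-qubit Pauli measurements [6] then estimate the overlaps for all $r+1$ choices of observable together, from $e^{O(W)}\varepsilon^{-2}\ln(r/\delta)$ copies.

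## Appendix C: Extension to open systems

Let each $\mathcal L_j(t)$ be a Heisenberg-picture Lindblad generator acting on a fixed set of at most $q$ qubits. Assume that its norm, as a map on operators of the whole system, is at most $2$. Let $O$ act on the set with index $0$, with $\|O\|\le1$. Join two indices when their sets intersect.

Put $\mathcal Q_j=\mathrm{id}-\mathbb E_j$, where $\mathbb E_j$ completely depolarizes the $j$th set. Property (P1) holds because the propagators are unital and completely positive. Property (P3) holds because the supports are disjoint. Since $\mathcal L_j$ annihilates the identity, $\mathcal L_j\mathbb E_j=0$, so (P2) holds with $\|\mathcal Q_j\|\le2$.

Appendix A therefore applies with $2d$ replaced by $4d$, which doubles $\tau$. For $\mathcal P_C$ we take all Pauli strings on the qubits of $R_C$. There are at most $4^{q|R_C|}$ of them, and their overlaps again obey a closed linear equation. Appendix B applies with $2^V$ replaced by $4^{qV}$. Theorem 1 thus holds for driven open systems, with constants that also depend on $q$.

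## Appendix D: Drives that grow large operators

For unit vectors $\mathbf u=(\vec u_1,\dots,\vec u_w)$ assigned to a set of $w$ qubits, write $S_{\mathbf u}=\bigotimes_i\vec u_i\cdot\vec\sigma_i$.

**Lemma 2.** *In the setting of Theorem 2, there are a set $\mathcal T$ of $w\ge\max(3,c'W_*)$ qubits and a number $a\ge6\varepsilon$ with the following property. For every $\mathbf u$, some drive makes the part of $O(T)$ with support exactly $\mathcal T$ equal to $aS_{\mathbf u}$. The constant $c'>0$ depends only on $\Lambda$, and $a=1$ when $D=1$.*

*Proof.* We list pulses in the order of Eq. (A1). The physical drive is the time reverse.

**Pulses.** We grow a tree from $o$ in layers. To attach a new vertex $v$ to a vertex $u$ already in the tree, apply $Z_uX_v$ with unit strength for a time $\theta_v/2$, where $0<\theta_v\le\pi/2$. The pulses in one layer commute and run simultaneously.

Before this pulse, every string in the operator is the identity on $v$, and is $I$, $X$ or $Y$ on $u$. A string with $I$ on $u$ is unchanged. Any other string $P$ becomes $\cos\theta_v\,P\pm\sin\theta_v\,P'$. Here $P'$ has $X$ on $v$, and has $X$ and $Y$ exchanged on $u$.

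A string can cover the final tree $\mathcal T$ only by taking the sine term at every pulse. The part with support $\mathcal T$ is therefore a single string, with a coefficient of modulus
$$
a=\prod_v\sin\theta_v .
$$
A final layer of single-qubit rotations, lasting at most $\pi/2$, turns this part into $aS_{\mathbf u}$. These rotations preserve all supports. The drives vanish for any remaining time. Below we use $\sin\theta\ge2\theta/\pi$.

**Dimension $D$.** Let $i_0=\lfloor\log_2(T/2\pi)\rfloor\ge1$, and let $m\ge i_0$. For $0\le i\le m$, let $K_i$ be a maximal subset of $B(o,2^m)$ whose points are at distance at least $2^i$ from one another. Put $K_{m+1}=\{o\}$. Then $K_0$ is the whole ball, and every point of the ball is at distance less than $2^i$ from $K_i$.

The balls of radius $\lceil2^{i-1}\rceil-1$ about the points of $K_i$ are disjoint and lie in $B(o,2^{m+1})$. Hence $|K_i|\le C\,2^{D(m-i)}$, where $C$ depends only on $\Lambda$.

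We run stages $i=m,m-1,\dots,0$. At the start of stage $i$, the tree contains $K_{i+1}$. Join each point of $K_i$ to $K_{i+1}$ by a path of length less than $2^{i+1}$. Add the missing vertices of these paths in breadth-first order. This takes fewer than $2^{i+1}$ layers and adds at most $2^{i+1}|K_i|$ vertices. Use the angle
$$
\theta_i=\frac\pi2\,\min\big(1,\,4^{\,i_0-i}\big).
$$
Including the final rotations, the duration is at most
$$
\frac\pi2+\sum_i2^i\theta_i\le\frac\pi2+\frac{3\pi}2\,2^{i_0}\le T,
$$
for every $m$. The tree has $w\ge\max(3,c_12^{Dm})$ vertices.

If $m=i_0$, then $a=1$ and $w=\Omega(T^D)$. This settles $D=1$. For $D>1$,
$$
\ln\frac1a\le\sum_{i>i_0}2^{i+1}\,C\,2^{D(m-i)}(i-i_0)\ln4\le C'\,2^{Dm-(D-1)i_0}.
$$
Take the largest $m>i_0$ for which the right side is at most $\ln\frac1{6\varepsilon}$, or take $m=i_0$ if there is none. Then $a\ge6\varepsilon$. The condition fails at $m+1$, so
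$$
2^{D(m+1)}>\frac{2^{(D-1)i_0}}{C'}\ln\frac1{6\varepsilon}.
$$
We have $2^{i_0}>T/4\pi$ and $\ln\frac1{6\varepsilon}\ge\frac12\ln\frac1\varepsilon$. Together with $m\ge i_0$, this gives $w=\Omega(T^D+T^{D-1}\ln\frac1\varepsilon)$.

**Regular tree.** Let $h_0=\lfloor4T/\pi\rfloor-3$, and grow a binary subtree of depth $m\ge h_0$. The layer at height $h$ above the leaves has $2^{m-h}$ vertices. Give it the angle $\frac\pi2\min(1,2^{h_0-h-1})$. The duration is at most $\frac\pi4(h_0+1)+\frac\pi2\le T$.

If $m=h_0$, then $a=1$. In general,
$$
\ln\frac1a\le\sum_{h\ge h_0}2^{m-h}(h-h_0+1)\ln2\le3\cdot2^{m-h_0}.
$$
Choosing $m$ as before gives $a\ge6\varepsilon$ and $w\ge2^m\ge2^{h_0}\ln(1/\varepsilon)/12=\Omega(W_*)$. ∎

## Appendix E: Limits of measuring first

Let $\rho_0=I/2^n$ and $\rho_{\mathbf u}=(I+\lambda S_{\mathbf u})/2^n$, with $0<\lambda\le1/2$. Consider a protocol that adaptively measures $M$ blocks of $k$ copies. Let $\mathbb P_0$ and $\mathbb P_{\mathbf u}$ be the distributions of its record for these two states.

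**Lemma 3.** *If the $\vec u_i$ are independent and uniform on the sphere, the relative entropy satisfies*
$$
\mathbb E_{\mathbf u}\,\mathrm{KL}(\mathbb P_0\|\mathbb P_{\mathbf u})\le4M\lambda^2\,5^k\,e^{-w/6}.
$$

*Proof.* We proceed in three steps.

**One spin.** Let $\mathcal R^J_{\vec u}$ be the rotation by $\pi$ about $\vec u$ in the spin-$J$ representation. On Hilbert–Schmidt space, define
$$
\Gamma_J=\mathbb E_{\vec u}\,|\mathcal R^J_{\vec u}\rangle\!\rangle\langle\!\langle\mathcal R^J_{\vec u}|.
$$
Clearly $\|\Gamma_0\|=1$. We show that $\|\Gamma_J\|\le\pi/4$ for all $J\ge1/2$.

The nonzero spectrum of $\Gamma_J$ is that of the integral operator on the sphere with kernel
$$
\operatorname{tr}\big(\mathcal R^{J\dagger}_{\vec u}\mathcal R^J_{\vec u'}\big)=\frac{\sin(2J+1)\theta}{\sin\theta},
$$
where $\theta$ is the angle between $\vec u$ and $\vec u'$. By the Funk–Hecke formula, its eigenvalues are
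$$
\mu_L=\frac12\int_0^\pi\sin\big((2J+1)\theta\big)\,\mathsf P_L(\cos\theta)\,d\theta,
$$
where $\mathsf P_L$ is the Legendre polynomial. Direct integration gives $\mu_0\le1/(2J+1)\le1/2$.

For $L\ge1$, we use the expansion
$$
\mathsf P_L(\cos\theta)=\sum_{p=0}^Lg_pg_{L-p}\,e^{i(L-2p)\theta},\qquad g_p=4^{-p}\binom{2p}{p}.
$$
Its coefficients are positive, sum to one, and are each at most $1/2$. Hence $\int_0^\pi\mathsf P_L(\cos\theta)^2d\theta\le\pi/2$. The Cauchy–Schwarz inequality now gives $|\mu_L|\le\pi/4$.

**One set of copies.** Let $\{E_y\}$ be a measurement on a block. Put $p_0(y)=2^{-nk}\operatorname{tr}E_y$ and $\omega_y=E_y/\operatorname{tr}E_y$. For a nonempty set $I$ of copies, let $S^I_{\mathbf u}$ act as $S_{\mathbf u}$ on each copy in $I$, and put $\xi_I(y)=\operatorname{tr}(\omega_yS^I_{\mathbf u})$. We claim that
$$
\mathbb E_{\mathbf u}\sum_yp_0(y)\,\xi_I(y)^2\le e^{-w/6}. \tag{E1}
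$$

At each site $i$, decompose the $|I|$ qubits according to their total spin $J_i$. Up to a global phase, $S^I_{\mathbf u}$ acts in the sector $\mathbf J=(J_1,\dots,J_w)$ as $\bigotimes_i\mathcal R^{J_i}_{\vec u_i}$. It acts trivially on the multiplicity spaces and on all other qubits.

Let $p(\mathbf J|y)$ be the weight of this sector in $\omega_y$, and let $\omega_{y,\mathbf J}$ be the normalized reduced state on the spin spaces. By convexity and $\operatorname{tr}\omega_{y,\mathbf J}^2\le1$,
$$
\mathbb E_{\mathbf u}\,\xi_I(y)^2\le\sum_{\mathbf J}p(\mathbf J|y)\,\langle\!\langle\omega_{y,\mathbf J}|\bigotimes_i\Gamma_{J_i}|\omega_{y,\mathbf J}\rangle\!\rangle\le\sum_{\mathbf J}p(\mathbf J|y)\prod_i\|\Gamma_{J_i}\|.
$$

The average $\sum_yp_0(y)\omega_y$ is maximally mixed. After averaging over $y$, the $J_i$ are therefore independent. The probability of $J_i=0$ is zero for odd $|I|$, and is $g_p/(p+1)\le1/4$ for $|I|=2p$. Each site contributes a factor of at most
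$$
\frac14+\frac34\cdot\frac\pi4<0.84<e^{-1/6},
$$
which proves Eq. (E1).

**The whole protocol.** On $\rho_{\mathbf u}^{\otimes k}$, the outcome $y$ has probability $p_0(y)(1+\xi(y))$, where $\xi=\sum_{I\ne\emptyset}\lambda^{|I|}\xi_I$. We have $\sum_yp_0\xi=0$ and $1+\xi\ge(1-\lambda)^k\ge2^{-k}$. Since
$$
-\ln(1+\xi)\le-\xi+\frac{\xi^2}{1+\xi},
$$
the relative entropy for one block is at most $2^k\sum_yp_0\xi^2$. By Minkowski's inequality and Eq. (E1), its average over $\mathbf u$ is at most
$$
2^k\big[(1+\lambda)^k-1\big]^2e^{-w/6}\le4\lambda^2(9/2)^k\,e^{-w/6}.
$$
Here we used $(1+\lambda)^k-1\le2\lambda(3/2)^k$, which follows from convexity in $\lambda$.

In the chain rule for $\mathrm{KL}(\mathbb P_0\|\mathbb P_{\mathbf u})$, earlier outcomes are drawn from $\mathbb P_0$, which does not depend on $\mathbf u$. The bound thus applies to each adaptively chosen measurement. Summing over the $M$ blocks proves the lemma. ∎

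*Proof of Theorem 2(a).* Take $\mathcal T$, $w$ and $a$ from Lemma 2, and set $\lambda=3\varepsilon/a\le1/2$. For the drive associated with $\mathbf u$, the correct answer is $0$ on $\rho_0$ and $\lambda a=3\varepsilon$ on $\rho_{\mathbf u}$.

The protocol therefore distinguishes $\mathbb P_0$ from $\mathbb P_{\mathbf u}$, and their total variation distance is at least $1/3$. Pinsker's inequality gives $\mathrm{KL}(\mathbb P_0\|\mathbb P_{\mathbf u})\ge2/9$ for every $\mathbf u$. By Lemma 3,
$$
M\ge\frac{a^2}{162\,\varepsilon^2}\,5^{-k}e^{w/6}.
$$
The two stated bounds follow from $a\ge6\varepsilon$ in general and from $a=1$ when $D=1$. ∎

*Proof of Theorem 2(b).* Use the drive with every $\vec u_i=(1,1,1)/\sqrt3$. Then $S_{\mathbf u}$ is a sum of $3^w$ Pauli strings, each with coefficient $3^{-w/2}$.

Suppose the method reads at most $3^{w/2}$ overlaps when run on $\rho_0$. Delete these strings from $S_{\mathbf u}$ to obtain an operator $S'$ with $\|S'\|\le2$. The state $(I+S'/2)/2^n$ gives the same answers as $\rho_0$ to every query. Since $w\ge3$, the correct outputs for the two states differ by at least
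$$
\frac a2\big(1-3^{-w/2}\big)>2\varepsilon .
$$
The method fails on one of them.

Finally, an operator with fewer than $3^w/2$ strings omits more than half of the strings of $aS_{\mathbf u}$. Its distance from $O(T)$ is then at least $a/\sqrt2>\varepsilon$ in the normalized Hilbert–Schmidt norm, and hence also in the operator norm. ∎

**Pure inputs.** The hard states above are mixed. For $k=1$, the bound of part (a) persists, up to a constant factor, for pure inputs on sufficiently many qubits.

To see this, fix $M$ and let $\rho$ be $\rho_0$ or $\rho_{\mathbf u}$, so that $\|\rho\|\le2^{1-n}$. Take a complex Gaussian vector $g$ with covariance $\rho$. Draw the pure state $\psi=g/\|g\|$ with the additional weight $\|g\|^{2M}/\mathcal Z$. By Wick's theorem, $1\le\mathcal Z\le\prod_{i<M}(1+i\|\rho\|)$, so $\mathcal Z\to1$ as $n\to\infty$.

We may refine all measurements to rank one. A record with elements $|v_i\rangle\langle v_i|$ then has probability
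$$
\frac{\operatorname{perm}\big(\langle v_i|\rho|v_j\rangle\big)}{\mathcal Z}\ge\frac1{\mathcal Z}\prod_i\langle v_i|\rho|v_i\rangle .
$$
The inequality is Marcus's theorem that the permanent of a positive semidefinite matrix is at least the product of its diagonal entries [17]. The record is thus within $1-1/\mathcal Z$ in total variation of the record for $\rho$.

Under the Gaussian measure, $\langle g|O(T)|g\rangle$ and $\|g\|^2$ have variance at most $\|\rho\|$. The additional weight has mean one and tends to one in probability, and hence also in mean. So $\langle\psi|O(T)|\psi\rangle-\operatorname{tr}[\rho\,O(T)]$ tends to zero in probability. The proof of part (a) then applies with $1/3-o(1)$ in place of $1/3$.
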